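\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\ber}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An elementary proof of the Berstein--\v Svarc theorem]
{An elementary proof of the Berstein--\v Svarc theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from textbook facts only, of the following theorem of
Berstein and \v Svarc ($n\ge3$) and of Dranishnikov and Rudyak ($n=2$).

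\smallskip
\noindent{\bf Theorem.} {\em If the dimension and the
Lusternik--Schnirelmann category of a connected CW complex both equal $n$,
then the $n$th power of its Berstein class is nonzero.}
\smallskip

\noindent The case $n=2$ is equivalent to the Stallings--Swan theorem, which
we do not assume. We derive it, for groups of any cardinality, from one
inequality comparing a derivation with distance in a tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lusternik--Schnirelmann category $\cat X$ is the least $k$ for which $X$
is covered by $k+1$ open sets contractible in $X$. For a group $\pi$ we write
$I\subset\Z[\pi]$ for the augmentation ideal and $\cd\pi$ for the
cohomological dimension. Tensor products are over $\Z$ and carry the diagonal
action.

Let $X$ be a connected CW complex with fundamental group $\pi$. After
collapsing a maximal tree, $X$ has a single vertex $x_0$, and the vertices of
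the universal cover $\wt X$ are the elements of $\pi$. The boundary map
\[
\partial:C_1(\wt X)\to I\subset\Z[\pi]=C_0(\wt X)
\]
is a cocycle with values in $I$. Its class $\ber_X\in H^1(X;I)$ is the
\emph{Berstein class}. It is pulled back from the class $\ber_\pi$ of
$K(\pi,1)$.

\begin{thm}\label{t:main}
If $\dim X=\cat X=n$, where $1\le n<\infty$, then $\ber_X^n\ne0$ in
$H^n(X;I^{\otimes n})$.
\end{thm}

Berstein~\cite{Ber} and \v Svarc~\cite{Sv} proved this for $n\ge3$.
Dranishnikov and Rudyak~\cite{DR} settled $n=2$. They showed that $\cd\pi=n$
implies $\ber_\pi^n\ne0$, and then quoted the theorem of
Stallings~\cite{Stal} and Swan~\cite{Swan} that groups with $\cd\pi\le1$ are
free. That quotation carries the main difficulty, because the case $n=2$
implies the Stallings--Swan theorem in turn (Remarks~\ref{r:last}).

The closest work on this difficulty is that of Dicks~\cite{Di}, who
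simplifies the proof of the Almost Stability Theorem of~\cite{DD} and deduces
the Stallings--Swan theorem from it. He treats finitely generated groups,
finitely generated extensions, countably generated extensions and the general
case in turn, and relies on~\cite{DD} for two lemmas about trees.
Kr\"on~\cite{Kr} has a short proof of Stallings' theorem on ends. To reach
freeness from there one still needs Grushko's theorem and Swan's passage to
infinitely generated groups.

We make three simplifications. First, a cochain identity replaces the
resolution and the dimension shifting of~\cite{DR}. Second, a splitting of
$I$ gives a derivation $d$ whose value $d(g)$ contains a path from $1$ to
$g$. An inequality $|d(g)|\le r\dist(v,gv)$ in a tree then shows at once that
finitely generated subgroups act freely, with no use of ends, Grushko's
theorem or accessibility. Third, the same inequality handles all
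cardinalities, once the group is filtered by the largest edge label in
$d(g)$. The tools for building the tree are known. We prove them in the form
needed and give their sources in Remarks~\ref{r:cuts}.

We assume only basic homotopy theory, basic group cohomology~\cite{Bro}, and
the structure of groups acting on trees with trivial edge
stabilizers~\cite{Se}. A reader who grants the Stallings--Swan theorem needs
only Sections~\ref{s:powers} and~\ref{s:cat}.

\section{The powers of the Berstein class}\label{s:powers}

We compute $H^n(\pi;A)$ with normalized homogeneous cochains. These are the
equivariant homomorphisms $\Z[\pi]^{\otimes(n+1)}\to A$ that vanish on
\emph{degenerate} simplices, those with two equal adjacent vertices. The
class $\ber_\pi$ is given by $(x,y)\mapsto y-x$. So $\ber_\pi^n$ is given, up
to sign, by
\[
\beta(x_0,\dots,x_n)=(x_1-x_0)\otimes\cdots\otimes(x_n-x_{n-1}).
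\]

\begin{prop}\label{p:univ}
Let $a$ be a normalized $n$-cocycle with values in $A$, $n\ge1$. Then
$\mu(z)=a(1\otimes z)$ defines a $\Z[\pi]$-homomorphism
$\mu:I^{\otimes n}\to A$, and $a=\mu\circ\beta$.
\end{prop}

\begin{proof}
Every $z\in I^{\otimes n}$ is a cycle, since each face operator applies the
augmentation to one factor. Hence
$g\otimes z-1\otimes z=\partial(1\otimes g\otimes z)$, and
$a(g\otimes z)$ does not depend on $g\in\pi$. Thus $\mu$ is equivariant.

Expand $\beta(\sigma)$ for $\sigma=(x_0,\dots,x_n)$. A term that takes $x_i$
from two adjacent factors is degenerate. Any other term takes the earlier
vertex from the first $k$ factors and the later vertex from the rest, so it
is $(-1)^k(x_0,\dots,\widehat{x_k},\dots,x_n)$. Thus
\[
\beta(\sigma)\equiv\partial\sigma\quad\text{modulo degenerate simplices,}
\]
and $\mu\beta(\sigma)=a(1\otimes\partial\sigma)=a(\sigma)$, because $a$
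vanishes on $\partial(1\otimes\sigma)$.
\end{proof}

\begin{thm}\label{t:power}
If $\ber_\pi^n=0$, then $\cd\pi<n$. In particular, $\cd\pi=n$ implies
$\ber_\pi^n\ne0$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:univ}, $H^n(\pi;A)=0$ for every module $A$.
\end{proof}

\begin{remarks}
1. That every class is an image of $\ber_\pi^n$ was stated in~\cite{Sv} and
proved in~\cite{DR}; see also~\cite{FM}.

2. A related comparison with the standard resolution appears in~\cite{BCE}.
Proposition~\ref{p:univ} is the analogue for groups of the universal
normalized Hochschild cocycle of Cuntz and Quillen~\cite{CQ}.
\end{remarks}

\section{Cuts and trees}\label{s:cuts}

In this section $\Gamma$ is a torsion-free group generated by a subgroup $K$
and a finite set $S$. Let $Y$ be the connected graph with vertex set $\Gamma$
and an edge from $x$ to $xs$ for all $x\in\Gamma$ and $s\in S\cup K$.

A set $A\subset\Gamma$ \emph{separates} two points if it contains exactly one
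of them. Put
\[
\nu_g(A)=\#\{x\in\Gamma: A\text{ separates $x$ and $xg$}\},\qquad
\|A\|=\sum_{s\in S}\nu_s(A).
\]
Call $A$ a \emph{cut} if $\nu_k(A)=0$ for all $k\in K$ and its \emph{size}
$\|A\|$ is finite. The size is then the number of edges between $A$ and its
complement $A^c$. It is positive exactly when $A$ is \emph{proper}, that is,
$A\ne\emptyset,\Gamma$. All the numbers $\nu_g(A)$ of a cut are finite, since
$\nu_{gh}\le\nu_g+\nu_h$ and $\nu_{g^{-1}}=\nu_g$. Cuts are closed under left
translations and Boolean operations. By the \emph{sum} $A+B$ we mean the
symmetric difference.

Fix a well-ordering of $\Gamma$ and order the group $\Z\times\Z^\Gamma$
lexicographically. This is a total order compatible with addition. The
\emph{weight} of a cut is
\[
w(A)=\bigl(\|A\|,(\nu_g(A))_{g\in\Gamma}\bigr)\in\Z\times\Z^\Gamma .
\]
A cut is \emph{thin} if it is not the sum of two cuts of smaller weight.
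Translation and complementation preserve weight, and hence thinness.

\begin{lem}\label{l:sum}
Every cut is a finite sum of thin cuts.
\end{lem}

\begin{proof}
A \emph{bond} of a graph is a partition of its vertices into two nonempty
connected sets. We claim that in any graph two given vertices are separated
by only finitely many bonds crossed by at most $N$ edges. If no path joins
the vertices, there is at most one such bond. Otherwise fix a path between
them. Each such bond is crossed by an edge of this path, and after that edge
is deleted it is a bond crossed by at most $N-1$ edges. The claim follows by
induction on $N$.

Suppose the lemma fails, and consider the counterexamples $A$ of least size.
They are proper, since $\emptyset$ and $\Gamma$ are thin. If $A$ or $A^c$
were disconnected, $A$ would be the sum of two cuts of smaller size. So
$\{A,A^c\}$ is a bond of $Y$. Some translate of $A$ separates $1$ from an
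element of $S$, so by the claim these counterexamples have only finitely many
weights. The lightest one is not thin. It is therefore the sum of two lighter
cuts, neither of which is a counterexample. This is a contradiction.
\end{proof}

\begin{lem}\label{l:nested}
If $A$ and $B$ are thin, then one of the four corners $A\cap B$,
$A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty.
\end{lem}

\begin{proof}
Suppose not, and let $w(A)\le w(B)$. Any two points are separated by at most
as many of the sets $A\cap B$, $A^c\cap B^c$ as of the sets $A$, $B$. The
inequality is strict for a point of $A\cap B^c$ and a point of $A^c\cap B$.
Summing over the pairs $(x,xg)$ for each $g$ gives
\begin{equation}\label{e:sub}
w(A\cap B)+w(A^c\cap B^c)<w(A)+w(B).
\end{equation}
The same holds for the other two opposite corners.

Since $B$ and $B^c$ are thin, each contains a corner of weight at least
$w(B)$. By \eqref{e:sub} these two corners are not opposite, so together they
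form one of $A$, $A^c$. The other of $A$, $A^c$ is thin, so it contains a
corner of weight at least $w(A)$. This corner is opposite to one of the first
two, contrary to \eqref{e:sub}.
\end{proof}

Let $E$ be a set on which $\Gamma$ acts freely. We regard elements of the
vector space $\F[E]$ as finite subsets of $E$ and write $|\cdot|$ for
cardinality. A \emph{derivation} is a map $d:\Gamma\to\F[E]$ with
$d(gh)=d(g)+g\,d(h)$. Its zero set is a subgroup.

\begin{prop}\label{p:tree}
Let $d:\Gamma\to\F[E]$ be a derivation vanishing on $K$. Then $\Gamma$ acts
on a tree $T$, freely on its unoriented edges, and there are a vertex $v$
fixed by $K$ and a number $r$ such that
\begin{equation}\label{e:key}
|d(g)|\le r\dist(v,gv)\qquad\text{for all }g\in\Gamma .
\end{equation}
\end{prop}

\begin{proof}
As $S$ is finite, all the sets $d(g)$ lie in the union of finitely many
distinct orbits $\Gamma e_1,\dots,\Gamma e_m$. Put
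$A_i=\{x:e_i\in d(x)\}$. This set separates $x$ and $xg$ exactly when
$x^{-1}e_i\in d(g)$. So $\nu_g(A_i)=|d(g)\cap\Gamma e_i|$, and $A_i$ is a
cut. Write each $A_i$ as a sum of thin cuts, and let $B_1,\dots,B_r$ list all
the proper summands, with repetitions. Since
$\nu_g(A+B)\le\nu_g(A)+\nu_g(B)$,
\[
|d(g)|=\sum_i\nu_g(A_i)\le\sum_j\nu_g(B_j).
\]

Call the partitions $\{xB_j,xB_j^c\}$, $x\in\Gamma$, \emph{walls}. The
stabilizer of a wall acts freely on the finite nonempty set of edges of $Y$
crossing it, so it is finite, hence trivial. Thus exactly $\nu_g(B_j)$ walls
in the orbit of $\{B_j,B_j^c\}$ separate $1$ and $g$. The total number $N(g)$
of walls separating $1$ and $g$ is therefore finite, and $|d(g)|\le rN(g)$.

An \emph{orientation} is a choice of one side of each wall such that any two
chosen sides meet. Let $v$ choose the sides containing $1$. Then $gv$ chooses
the sides containing $g$, and $K$ fixes $v$. The vertices of $T$ are the
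orientations that differ from $v$ on finitely many walls. Two of them are
joined by an edge if they differ on exactly one wall, which \emph{labels}
that edge. The group $\Gamma$ acts on $T$, and it acts freely on unoriented
edges because it acts freely on walls.

Given vertices $u\ne u'$, take a side $A$ that is minimal under inclusion
among those chosen by $u$ and not by $u'$. Replacing $A$ by $A^c$ in $u$
gives an orientation. Indeed, another side chosen by $u$ and disjoint from
$A^c$ would lie properly in $A$ and could not be chosen by $u'$. By
induction, $T$ is connected, and the distance between two vertices is the
number of walls on which they differ. In particular $\dist(v,gv)=N(g)$, which
gives \eqref{e:key}.

Finally, a wall $\{A,A^c\}$ labels at most one edge. For the ends of such an
edge choose, on every other wall, a side meeting both $A$ and $A^c$, and by
Lemma~\ref{l:nested} there is at most one such side. A closed path uses each
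label an even number of times, so it repeats each of its edges. Hence $T$ is
a tree.
\end{proof}

We use the following case of the structure theorem of Bass--Serre
theory~\cite[I.3.3, I.5.4]{Se}. \emph{If a group acts on a tree, freely on
its unoriented edges, then every vertex stabilizer is a free factor. If all
vertex stabilizers are trivial, the group is free.}

\begin{cor}\label{c:factor}
If $K$ is the zero set of a derivation $\Gamma\to\F[E]$, then $K$ is a free
factor of every subgroup of $\Gamma$ that contains it.
\end{cor}

\begin{proof}
By \eqref{e:key}, $K$ is the whole stabilizer of $v$.
\end{proof}

\begin{remarks}\label{r:cuts}
1. The lexicographic weight comes from Bergman~\cite{Bg}. Nested generating
sets of thin cuts are due to Dicks and Dunwoody~\cite{DD}, and their
construction from Bergman's weight to Bowditch and Dunwoody~\cite{Bow}. The
count of bonds is that of Thomassen and Woess~\cite[Proposition 4.1]{TW}. The
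tree is Dunwoody's~\cite{Du}, described by orientations as in~\cite{Ro}.

2. For finitely generated groups, Proposition~\ref{p:tree} is close to the
embedding of an almost equality class in a tree in~\cite[14.2]{Bow}. Relative
splittings like Corollary~\ref{c:factor} occur in~\cite{Swan,Du,DD}.
\end{remarks}

\section{Groups of cohomological dimension one}\label{s:free}

\begin{thm}[Stallings, Swan]\label{t:free}
If $\cd\pi\le1$, then $\pi$ is free.
\end{thm}

\begin{proof}
The hypothesis implies that $I$ is projective and that $\pi$ is
torsion-free~\cite[VIII.2]{Bro}. Form the graph with vertex set $\pi$ and an
edge with \emph{label} $t$ from $x$ to $xt$ for all $x,t\in\pi$. The group
$\pi$ acts freely on its edge set $E$ and preserves labels. The boundary map
$\Z[E]\to I$ is onto, so it has a $\Z[\pi]$-linear section. Let $d(g)$ be the
image of $g-1$ under this section, reduced modulo $2$. Then $d:\pi\to\F[E]$
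is a derivation.

For $g\ne1$, the only vertices of odd degree in the finite graph $d(g)$ are
$1$ and $g$. So $d(g)$ contains a path from $1$ to $g$, and therefore
\begin{equation}\label{e:path}
g=t_1^{\pm1}\cdots t_k^{\pm1},\quad\text{where $k\le|d(g)|$ and each $t_i$ is
a label in $d(g)$.}
\end{equation}

\emph{Step 1: every finitely generated subgroup $\Gamma\subset\pi$ is free.}
Only finitely many labels occur in the sets $d(g)$, $g\in\Gamma$. By
\eqref{e:path}, a subset of $\Gamma$ on which $|d|$ is bounded is finite.
Apply Proposition~\ref{p:tree} with $K=1$. If $g$ fixes a vertex $u$, then
\[
|d(g)|\le r\dist(v,gv)\le 2r\dist(v,u).
\]
So every vertex stabilizer is finite, hence trivial, and $\Gamma$ is free.

\smallskip
\emph{Step 2: $\pi$ is a free product of finitely generated subgroups.}
Call $J\subset\pi$ \emph{closed} if it contains all the labels in $d(t)$ for
every $t\in J$. Each element lies in a countable closed set, and unions of
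closed sets are closed. Take a well-ordered family of countable closed sets
covering $\pi$. List these sets one after another, each as a finite or
infinite sequence, and omit repetitions. This well-orders $\pi$ so that each
segment $\{s:s\le t\}$ is the union of a finite set and a closed set
$J_t\subset\{s:s<t\}$. Put
\begin{align*}
K_t&=\{g:\text{all labels in $d(g)$ are $<t$}\},\\
L_t&=\{g:\text{all labels in $d(g)$ are $\le t$}\},\\
\Gamma_t&=\langle s:s\le t\rangle .
\end{align*}
Then $J_t\subset K_t\subset L_t\subset\Gamma_t$, the last inclusion by
\eqref{e:path}. So $\Gamma_t$ is generated by $K_t$ and a finite set, and
likewise by $L_t$ and a finite set.

Discarding from $d$ the edges with labels $<t$, or with labels $\le t$, gives
derivations whose zero sets are $K_t$ and $L_t$. Two applications of
Corollary~\ref{c:factor} to $\Gamma_t$ yield
\[
L_t=K_t*R_t,\qquad \Gamma_t=L_t*R_t'=K_t*R_t*R_t'.
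\]
Thus $R_t$ is the image of $\Gamma_t$ under a homomorphism that kills $K_t$,
and so $R_t$ is finitely generated.

For $g\ne1$ the set $d(g)$ has a largest label. Hence
$K_t=\{1\}\cup\bigcup_{s<t}L_s$ and $\pi=\bigcup_tL_t$. By transfinite
induction, $L_t$ is the free product of the $R_s$ with $s\le t$. So $\pi$ is
the free product of all the $R_t$, and each of them is free by Step~1.
\end{proof}

\begin{remarks}
1. Closed sets are Kaplansky's device for projective modules~\cite{Ka}, and
the plan of a transfinite chain of free factors is Swan's~\cite{Swan}.

2. The subgroups $K_t$ and $L_t$ are zero sets of derivations by their
definition, so Corollary~\ref{c:factor} applies to them directly. This is why
no separate argument for countable groups is needed.
\end{remarks}

\section{Application to the Lusternik--Schnirelmann category}\label{s:cat}

We deform the diagonal into the fat wedge, following Whitehead's approach to
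category. For $n\ge3$ this is the classical obstruction argument
of~\cite{Ber,Sv}. The same deformation works for $n=2$ once $\pi$ is known to
be free.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\dim X=n$ and $\ber_X^n=0$. We show that $\cat X<n$. If $n=1$, then $X$
is a wedge of circles and a $K(\pi,1)$. Theorem~\ref{t:power} gives
$H^1(X;\Z)=0$, so $X$ is a point.

Let $n\ge2$. Give the product $X^n$ the CW topology, and let $W$ be the
subcomplex of points with some coordinate equal to $x_0$. It suffices to
deform the diagonal $X\to X^n$ to a map $(f_1,\dots,f_n)$ into $W$. Indeed,
let $U$ be a contractible open neighborhood of $x_0$. The $n$ open sets
$f_i^{-1}(U)$ then cover $X$, and they are contractible in $X$ because
$f_i\simeq1_X$.

Let $f$ be a based cellular approximation of the diagonal. Since $W$ contains
the $(n-1)$-skeleton of $X^n$, the map $f$ sends the $(n-1)$-skeleton of $X$
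into $W$. Each $n$-cell of $X$ thus defines an element of $\pi_n(X^n,W)$. If
that element is trivial, the cell can be pushed into $W$ relative to its
boundary. We make all these elements trivial by moving the $(n-1)$-cells.

\smallskip
\emph{The case $n=2$.} A $K(\pi,1)$ is obtained from $X$ by attaching cells
of dimension at least $3$, so $H^2(\pi;I^{\otimes2})\to H^2(X;I^{\otimes2})$
is injective. Hence $\ber_\pi^2=0$, and $\pi$ is free by
Theorems~\ref{t:power} and~\ref{t:free}. So the diagonal homomorphism
$\pi\to\pi\times\pi$ lifts to a homomorphism
$\psi:\pi\to\pi*\pi=\pi_1(W)$.

Deform $f$ on each $1$-cell $e$, keeping the vertex fixed, to a loop in $W$
representing $\psi[e]$, and extend the homotopy over $X$. The boundary of
every $2$-cell is now null-homotopic in $W=X\vee X$. Since
$\pi_2(W)\to\pi_2(X^2)$ is onto, the map $\pi_2(X^2,W)\to\pi_1(W)$ is
injective. So every $2$-cell defines the trivial element.

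\smallskip
\emph{The case $n\ge3$.} Now $W$ contains the $2$-skeleton of $X^n$, so its
preimage $\wt W$ in $\wt X^n$ is simply connected. The cellular chain complex
of the $(n-1)$-connected pair $(\wt X^n,\wt W)$ is the $n$th tensor power of
$C_*(\wt X)/C_0(\wt X)$. The latter complex starts in degree $1$, where its
homology is identified with $I$ by $\partial$. The Hurewicz theorem and right
exactness of the tensor product give
\[
\pi_n(X^n,W)=H_n(\wt X^n,\wt W)=I^{\otimes n}.
\]
Under this identification the class of a relative $n$-chain is its value
under $\partial\otimes\cdots\otimes\partial$, a cocycle representing
$\pm\ber_X\times\cdots\times\ber_X$. Hence the cochain $c$ that assigns to
each $n$-cell its element of $I^{\otimes n}$ represents $\pm\ber_X^n=0$.
Write $c=u\circ\partial$ with $u:C_{n-1}(\wt X)\to I^{\otimes n}$
equivariant.

On each $(n-1)$-cell $e$ choose a homotopy of $f$, relative to the boundary
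and ending in $W$, whose track represents $-u(e)\in\pi_n(X^n,W)$. Extend
these homotopies over $X$. The class of each $n$-cell changes by the sum of
the tracks over its boundary, so the new cochain is $c-u\circ\partial=0$.
\end{proof}

\begin{remarks}\label{r:last}
1. Conversely, $\ber_X^n\ne0$ implies $\cat X\ge n$ by the cup-length
estimate. So an $n$-dimensional connected complex has category $n$ exactly
when $\ber_X^n\ne0$.

2. The case $n=2$ implies Theorem~\ref{t:free}. If $\cd\pi\le1$, a
presentation complex $X$ of $\pi$ has $\ber_X^2=0$ and hence $\cat X\le1$. A
connected complex of category at most $1$ has free fundamental
group~\cite{Fox}.

3. Theorem~\ref{t:main} needs $n$ to be finite: $\mathbb{CP}^\infty$ has
infinite dimension and category, and its Berstein class is zero. For groups,
Theorem~\ref{t:power} does show that $\cd\pi=\infty$ implies
$\ber_\pi^k\ne0$ for all $k$.
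\end{remarks}

\end{document}
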